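\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{teo}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\J}{\mathcal J}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\pr}[2]{\left(#1\,\middle|\,#2\right)}
\newcommand{\col}{\operatorname{col}}

\begin{document}

\title[A short proof of the Christoffel--Geronimus--Uvarov formulas]
{A short proof of the Christoffel--Geronimus--Uvarov formulas for matrix
biorthogonal polynomials on the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rational perturbations, with masses, of a matrix of bivariate generalized
functions are considered. \'Alvarez-Fern\'andez, Ariznabarreta,
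Garc\'ia-Ardila, Ma\~nas and Marcell\'an expressed the two perturbed
biorthogonal families and their norms as quasideterminants of spectral jets of
the original polynomials, second kind functions and Christoffel--Darboux
kernels. A short proof of their theorem is given, for arbitrary Jordan
structure and arbitrary masses. Apart from the existence of canonical root
polynomials, it needs only polynomial division and biorthogonality. The same
argument shows that the matrix to be inverted is nonsingular exactly when the
truncated perturbed Gram matrix is. It also yields the nonspectral formulas,
in which the leading coefficient of the denominator may be singular.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

How orthogonal polynomials change when their measure is multiplied by a
rational function is an old question. Christoffel \cite{Chr} answered it for a
polynomial factor. Geronimus \cite{Ger} studied division by a polynomial, which
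leaves room for masses at its zeros. Uvarov \cite{Uva} treated general rational
factors and obtained determinants of polynomials and second kind functions; see
also \cite{Zhe}.

For matrix polynomials, the Christoffel case was solved in \cite{IMRN}. The
rational case, for sesquilinear forms that need not be of Hankel type, was
solved by \'Alvarez-Fern\'andez, Ariznabarreta, Garc\'ia-Ardila, Ma\~nas and
Marcell\'an \cite{A}; see also \cite{Bull,JPA}. Their proof constructs a banded
resolvent from two Gauss--Borel factorizations. It derives connection formulas
for the polynomials, the second kind functions and two kinds of
Christoffel--Darboux kernels, and then computes spectral jets of the perturbed
second kind functions. Solvability of the resulting linear system requires a
separate nonspectral argument. Ma\~nas and Rojas \cite{MR} use connection
matrices in a similar way for multiple orthogonality of mixed type.

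Two later works are closer to the present one. Kozhan and Vaktn\"as \cite{KV}
treat multiple orthogonality for functionals in one variable, each perturbed by
a scalar rational function. They write the second kind data as values of a
Geronimus functional on polynomials, and they obtain a necessary and sufficient
condition for existence. Ma\~nas \cite{M} treats rational matrix factors in
both arguments, in several variables and on algebraic supports, again with such
a condition. His construction, as outlined in the introduction of \cite{M},
enlarges the polynomial spaces by rational functions, encodes divisibility and
degree as linear constraints, and performs a block elimination. Jordan chains
enter afterwards as coordinates for the constraints.

\subsection{Aim, method and results}

The aim is a simple proof of the central result of \cite{A}, the spectral
Christoffel--Geronimus--Uvarov formulas \cite[Theorem 6, \S3.4]{A}. They are
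Theorem~\ref{teo:main} below, and they contain the spectral
Christoffel--Geronimus formulas \cite[Theorem 2]{A}.

Everything is organized around one matrix polynomial, the spectral jet $\J_\V$
of the divided difference of the denominator. Its columns form a basis of the
remainders modulo the denominator. Pairing with it produces the second kind
jets and the mass terms together. One equivalence, Lemma~\ref{lem:key}, then
gives the invertibility, the first family and the norms. For the second family,
the kernel formula is checked directly against the orthogonality relations. No
resolvent, connection formula, perturbed second kind function, Jordan triple or
enlarged space is needed, and no result of \cite{A} is used.

Several ingredients are borrowed. Characterizing the first family by
divisibility and orthogonality is the classical argument for the formulas of
Christoffel and Uvarov. Lemma~\ref{lem:moments} is a matrix counterpart of the
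description of second kind data in \cite[\S2.1]{KV}. An equivalent identity
appears in \cite[\S2.6]{A} as a consequence of the connection formulas; here it
is proved directly and becomes the starting point. Lemma~\ref{lem:jets}
belongs to the standard theory of \cite{GLR}, and is reproved because this takes
only a few lines. Existence criteria that assume nothing about the
intermediate transformation are found in \cite{KV,M}. What is claimed here is
the short route to the complete theorem, and in particular the verification of
the formula for the second family, which we have not seen elsewhere.

\subsection{Plan of the paper}

The next two subsections fix the background on root polynomials and
biorthogonality. The main theorem is proved in
\S\S\ref{s:moments}--\ref{s:spectral}. The nonspectral formulas and the low
degrees are treated in \S\ref{s:mixed}, and an example in \S\ref{s:example}.
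The appendix matches our statements with those of \cite{A}. The additive
perturbations and integrable hierarchies of \cite[\S\S4--5]{A} are not
discussed.

\subsection{On root polynomials and spectral jets}

Let $W\in\C^{p\times p}[x]$ be monic of degree $N$, and let $x_1,\dots,x_q$ be
the distinct zeros of $\det W$. We write
\[
[f]_{a,m}:=\frac{f^{(m)}(x_a)}{m!}.
\]
A canonical set of Jordan chains \cite[Chapter 1]{GLR} provides integers
$\kappa_{a,j}\geq1$, column polynomials $r_{a,j}$ and row polynomials
$l_{a,j}$, for $1\leq j\leq s_a$, such that
\begin{enumerate}
\item[(R1)] $Wr_{a,j}$ and $l_{a,j}W$ vanish at $x_a$ to order at least
$\kappa_{a,j}$;
\item[(R2)] for each $a$, the vectors $r_{a,1}(x_a),\dots,r_{a,s_a}(x_a)$ are
linearly independent;
\item[(R3)] $\sum_{a,j}\kappa_{a,j}=Np$.
\end{enumerate}
Fix any such set. The $Np$ triples $(a,j,m)$ with $0\leq m<\kappa_{a,j}$ are
ordered lexicographically.

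\begin{defi}[Spectral jets]
Let $f$ be a matrix function with $p$ columns, holomorphic near
$x_1,\dots,x_q$. Its root spectral jet $\J_f$ is the matrix whose $Np$ columns
are $[f\,r_{a,j}]_{a,m}$. For a function of two variables, the jet is taken in
the first one. We put
\[
\V(z,y):=\frac{W(z)-W(y)}{z-y},
\]
and denote the columns of the matrix polynomial $\J_\V(y)$ by $e_{a,j,m}(y)$.
\end{defi}

The jet commutes with left multiplication by constant matrices, and
$\J_{fW}=0$ by (R1).

\begin{lem}\label{lem:jets}
\leavevmode
\begin{enumerate}
\item[(i)] $W(y)^{-1}\J_\V(y)$ is the jet of $z\mapsto(y-z)^{-1}I_p$. Its column
$W(y)^{-1}e_{a,j,m}(y)$ is the principal part at $x_a$ of
$(y-x_a)^{-m-1}r_{a,j}(y)$.
\item[(ii)] The columns of $\J_\V$ are a basis of the column polynomials of
degree less than $N$.
\item[(iii)] A matrix polynomial $F$ with $p$ columns satisfies $\J_F=0$ if and
only if $F=SW$ for a matrix polynomial $S$.
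\end{enumerate}
\end{lem}

\begin{proof}
(i) In $\V(z,y)=(y-z)^{-1}W(y)-(y-z)^{-1}W(z)$ the second term has zero jet.
Expanding $(y-z)^{-1}$ in powers of $z-x_a$ gives
\[
W(y)^{-1}e_{a,j,m}(y)=\sum_{k=0}^m[r_{a,j}]_{a,k}\,(y-x_a)^{k-m-1}.
\]

(ii) There are $Np$ columns, all of degree less than $N$, so independence is
enough. Let $0\neq c\in\C^{Np}$, and choose a nonzero entry $c_{a,j,m}$ with $m$
maximal. By (i), the coefficient of $(y-x_a)^{-m-1}$ in the Laurent expansion of
$W^{-1}\J_\V c$ at $x_a$ is $\sum_{i:\,\kappa_{a,i}>m}c_{a,i,m}r_{a,i}(x_a)$.
This is nonzero by (R2), so $\J_\V c\neq0$.

(iii) Let $\mathcal Q$ be the square matrix with block rows $\J_{z^kI_p}$,
$0\leq k<N$. Writing $\V(z,y)=\sum_{k<N}V_k(y)z^k$, we have
$\J_\V=[V_0,\dots,V_{N-1}]\mathcal Q$. By (ii), $\mathcal Q$ has trivial kernel
and is therefore nonsingular. Now divide, $F=SW+\sum_{k<N}\rho_kz^k$. Then
$\J_F=[\rho_0,\dots,\rho_{N-1}]\mathcal Q$, which vanishes exactly when the
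remainder does.
\end{proof}

\subsection{On matrix biorthogonal polynomials}

Let $u=u_{x,y}$ be a $p\times p$ matrix of generalized kernels. For a matrix
polynomial $F(x)$ with $p$ columns and a matrix polynomial $Y(y)$ with $p$ rows,
define $\pr{F}{Y}_u$ by
\[
\big(\pr{F}{Y}_u\big)_{i,j}:=\sum_{k,l=1}^p
\big\langle u_{k,l},F_{i,k}(x)\otimes Y_{l,j}(y)\big\rangle .
\]
This is the form $\langle F,Y^\top\rangle_u$ of \cite{A}. It is additive in each
argument, and $\pr{AF}{YB}_u=A\pr{F}{Y}_uB$ for constant matrices $A,B$.

As in \cite{A}, the entries of $u$ are rapidly decreasing distributions. Let
$\operatorname{supp}_yu$ be the closed projection of their support on the second
variable. Then $Y$ may also be rational with poles outside
$\operatorname{supp}_yu$. The Cauchy transform
\[
C_F(z):=\pr{F}{(z-y)^{-1}I_p}_u
\]
is holomorphic outside this set and can be differentiated under the pairing.

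Let $G_{[n]}$ be the Gram matrix with blocks $\pr{x^kI_p}{y^lI_p}_u$,
$0\leq k,l<n$. If it is nonsingular, there are unique monic $p\times p$
polynomials $P_n,Q_n$ of degree $n$ with
\[
\pr{P_n}{Y}_u=0,\qquad \pr{S}{Q_n}_u=0\qquad\text{whenever }\deg Y,\deg S<n,
\]
and we put $H_n:=\pr{P_n}{y^nI_p}_u$. In \cite{A} these polynomials are written
$P^{[1]}_n$ and $(P^{[2]}_n)^\top$.

Throughout, $u$ is \emph{quasidefinite}, that is, every $G_{[n]}$ is
nonsingular. Then every $H_k$ is nonsingular and
$\pr{P_k}{Q_l}_u=\delta_{k,l}H_k$. The second kind functions are $C_k:=C_{P_k}$,
and the Christoffel--Darboux kernel and its mixed version are
\[
K_{n-1}(x,y):=\sum_{k=0}^{n-1}Q_k(y)H_k^{-1}P_k(x),\qquad
K^{(pc)}_{n-1}(x,y):=\sum_{k=0}^{n-1}Q_k(y)H_k^{-1}C_k(x).
\]
We write $\col$ for a column of blocks. The last quasideterminant of a matrix
with a $p\times p$ corner $D$ is
\[
\Theta_*\begin{bmatrix}A&B\\C&D\end{bmatrix}:=D-CA^{-1}B.
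\]

\section{Matrix Geronimus--Uvarov transformations}

Let $W_C,W_G\in\C^{p\times p}[x]$ have degrees $N_C\geq0$ and $N_G\geq1$. The
case $N_G=0$ is covered by Remark~\ref{rem:chris}. The numerator $W_C$ is always
monic, and $A$ denotes the leading coefficient of $W_G$.

\begin{defi}
Let $\check u$ be a matrix of generalized kernels with $\check uW_G(y)=u$. The
Geronimus--Uvarov transform of $u$ is $\hat u:=W_C(x)\check u$. Thus, for
polynomial arguments,
\begin{equation}\label{eq:GU}
\pr{F}{W_GT}_{\check u}=\pr{F}{T}_u,\qquad
\pr{S}{Y}_{\hat u}=\pr{SW_C}{Y}_{\check u}.
\end{equation}
Objects belonging to $\hat u$ carry a hat.
\end{defi}

We do not assume that $\check u$ is quasidefinite. Jets with respect to $W_C$
and $W_G$ are written $\J_{C,f}$ and $\J_{G,f}$; the former is empty if
$N_C=0$. From now on $x_a$, $r_{a,j}$, $l_{a,j}$, $\kappa_{a,j}$ and $\V$ refer
to $W_G$.

\subsection{Second kind functions and masses as moments}\label{s:moments}

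In this subsection $W_G$ is monic and $\det W_G$ has no zero on
$\operatorname{supp}_yu$. The masses of \cite{A} are given by arbitrary
$\C^p$-valued linear functionals $\xi_{a,i,m}$ in the variable $x$, through
\[
\check u=u\,W_G(y)^{-1}+\sum_{(a,i,m)}\frac{(-1)^m}{m!}\,
(\xi_{a,i,m})_x\otimes\delta^{(m)}(y-x_a)\,l_{a,i}(y).
\]
In terms of pairings,
\begin{equation}\label{eq:masses}
\pr{F}{Y}_{\check u}=\pr{F}{W_G^{-1}Y}_u
+\sum_{(a,i,m)}\langle F,\xi_{a,i,m}\rangle\,[l_{a,i}Y]_{a,m}.
\end{equation}
By (R1), this satisfies the first identity in \eqref{eq:GU}.

\begin{defi}
Let $\langle F,\xi\rangle$ be the matrix with columns
$\langle F,\xi_{a,i,m}\rangle$. Let $\W\in\C^{N_Gp\times N_Gp}$ have entries
\begin{equation}\label{eq:W}
\W_{(a,i,m),(b,j,m')}:=\delta_{a,b}\,[\,l_{a,i}W_G\,r_{a,j}\,]_{a,m+m'+1}.
\end{equation}
\end{defi}

\begin{lem}\label{lem:moments}
For every matrix polynomial $F$ with $p$ columns,
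\[
\J_{G,C_F}-\langle F,\xi\rangle\W=-\pr{F}{\J_{G,\V}}_{\check u}.
\]
\end{lem}

\begin{proof}
Put $Y=\J_{G,\V}$ in \eqref{eq:masses}. By Lemma~\ref{lem:jets}(i), the first
term is $-\J_{G,C_F}$. The same lemma gives
\[
W_G(y)^{-1}e_{b,j,m'}(y)=\delta_{a,b}\,(y-x_a)^{-m'-1}r_{b,j}(y)+h(y),
\]
with $h$ holomorphic at $x_a$. Multiply on the left by $l_{a,i}W_G$ and take the
coefficient of $(y-x_a)^m$, where $m<\kappa_{a,i}$. By (R1), $h$ contributes
nothing. So $[l_{a,i}e_{b,j,m'}]_{a,m}$ is the entry \eqref{eq:W}, and the sum
in \eqref{eq:masses} is $\langle F,\xi\rangle\W$.
\end{proof}

\subsection{The orthogonality relations}\label{s:core}

Here only \eqref{eq:GU} is assumed, and $A$ may be singular. Fix $n$. Let $E(y)$
be a matrix polynomial with $p$ rows such that
\begin{equation}\label{eq:span}
\{Y:\deg Y<n\}=\{W_GT+Eb:\ \deg T<n-N_G,\ b\text{ constant}\},
\end{equation}
where $Y$, $T$ and $b$ are columns, and $T=0$ if $n\leq N_G$. Put
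\[
\Phi(F):=\big[\J_{C,F},\ -\pr{F}{E}_{\check u}\big],\qquad \Phi_k:=\Phi(P_k).
\]
The map $\Phi$ is additive and commutes with left multiplication by constant
matrices.

\begin{lem}\label{lem:key}
For a matrix polynomial $F=\sum_kc_kP_k$, with any number of rows, the following
are equivalent:
\begin{enumerate}
\item[(a)] $F=SW_C$ for a polynomial $S$ such that $\pr{S}{Y}_{\hat u}=0$
whenever $\deg Y<n$;
\item[(b)] $c_k=0$ for $k<n-N_G$, and $\sum_kc_k\Phi_k=0$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:jets}(iii) and \eqref{eq:GU}, (a) says that $\J_{C,F}=0$ and
that $\pr{F}{Y}_{\check u}=0$ whenever $\deg Y<n$. By \eqref{eq:span}, the
latter means that $\pr{F}{E}_{\check u}=0$ and that
$\pr{F}{W_GQ_k}_{\check u}=c_kH_k$ vanishes for $k<n-N_G$. Together these
conditions are (b).
\end{proof}

\begin{defi}
For $n\geq N_G$ we set
\[
\Delta_n:=\begin{bmatrix}\Phi_{n-N_G}\\\vdots\\\Phi_{n+N_C-1}\end{bmatrix},
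\qquad
\mathbf P:=\begin{bmatrix}P_{n-N_G}\\\vdots\\P_{n+N_C-1}\end{bmatrix},
\qquad
\mathbf h:=\begin{bmatrix}H_{n-N_G}\\0\end{bmatrix}\in\C^{(N_C+N_G)p\times p},
\]
and
\begin{equation}\label{eq:L}
L_n(y):=W_G(y)\sum_{k=0}^{n-1}Q_k(y)H_k^{-1}\Phi_k+\big[0,\ E(y)\big].
\end{equation}
\end{defi}

\begin{pro}\label{pro:core}
Let $n\geq N_G$. The rows of $\Delta_n$ are linearly independent if and only if
$\hat G_{[n]}$ is nonsingular. In that case, for any right inverse $\Delta_n^-$
of $\Delta_n$,
\[
\hat P_nW_C=P_{n+N_C}-\Phi_{n+N_C}\Delta_n^-\mathbf P,\qquad
\hat H_nA=-\Phi_{n+N_C}\Delta_n^-\mathbf h,\qquad
\hat Q_nA=L_n\Delta_n^-\mathbf h .
\]
\end{pro}

\begin{proof}
\emph{Rank.} Apply Lemma~\ref{lem:key} to row polynomials $F$ of degree less
than $n+N_C$. In (a) we then have $\deg S<n$, so the solutions of (a) correspond
to the left kernel of $\hat G_{[n]}$. The solutions of (b) correspond to the
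left kernel of $\Delta_n$. Hence one kernel is trivial exactly when the other
is. Assume from now on that they are trivial.

\emph{First family and norms.} The polynomial $F=\hat P_nW_C$ is monic of degree
$n+N_C$ and satisfies (a). By (b), $F=P_{n+N_C}+c\,\mathbf P$ with
$c\,\Delta_n=-\Phi_{n+N_C}$, so $c=-\Phi_{n+N_C}\Delta_n^-$. Since
$W_GQ_{n-N_G}$ equals $y^nA$ plus terms of lower degree,
\[
\hat H_nA=\pr{\hat P_n}{W_GQ_{n-N_G}}_{\hat u}=\pr{F}{Q_{n-N_G}}_u=c\,\mathbf h .
\]

\emph{Second family.} Let $d:=\Delta_n^-\mathbf h$, and split it as
$\col(d_C,d_G)$ according to the two blocks of $\Phi$. Then
\[
L_nd=W_GT+Ed_G,\qquad T:=\sum_{k=0}^{n-1}Q_kH_k^{-1}\Phi_kd .
\]
The equation $\Delta_nd=\mathbf h$ reads
\[
\Phi_{n-N_G}d=H_{n-N_G},\qquad \Phi_kd=0\quad(n-N_G<k<n+N_C).
\]
So $T$ is monic of degree $n-N_G$, and $L_nd-\hat Q_nA$ has degree less than
$n$. Moreover, $\pr{P_k}{T}_u=\Phi_kd$ for every $k<n+N_C$. For $k<n$ this is
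biorthogonality, and for the remaining $k$ both sides are zero. By linearity,
every $F$ of degree less than $n+N_C$ satisfies $\pr{F}{T}_u=\Phi(F)d$, and
therefore
\[
\pr{F}{L_nd}_{\check u}=\Phi(F)d+\pr{F}{E}_{\check u}d_G=\J_{C,F}\,d_C .
\]
Taking $F=SW_C$ gives $\pr{S}{L_nd}_{\hat u}=0$ whenever $\deg S<n$. The same
then holds for $L_nd-\hat Q_nA$, which must vanish because $\hat G_{[n]}$ is
nonsingular.
\end{proof}

\subsection{The spectral formulas}\label{s:spectral}

\begin{teo}[Spectral Christoffel--Geronimus--Uvarov formulas]\label{teo:main}
Let $u$ be quasidefinite, let $W_C$ and $W_G$ be monic, and assume that
$\det W_G$ has no zero on $\operatorname{supp}_yu$. Let $\hat u=W_C\check u$,
with $\check u$ given by \eqref{eq:masses}. For $n\geq N_G$ put
\begin{align*}
\Phi_k&=\Big[\J_{C,P_k},\ \ \J_{G,C_k}-\langle P_k,\xi\rangle\W\Big],\\
L_n(y)&=\Big[W_G(y)\J_{C,K_{n-1}}(y),\ \
W_G(y)\big(\J_{G,K^{(pc)}_{n-1}}(y)-\langle K_{n-1}(x,y),\xi\rangle\W\big)
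+\J_{G,\V}(y)\Big].
\end{align*}
The square matrix $\col(\Phi_{n-N_G},\dots,\Phi_{n+N_C-1})$ is nonsingular if
and only if $\hat G_{[n]}$ is. In that case, and so for every $n\geq N_G$ when
$\hat u$ is quasidefinite,
\begin{gather*}
\hat P_n(x)W_C(x)=\Theta_*\begin{bmatrix}
\Phi_{n-N_G}&P_{n-N_G}(x)\\ \vdots&\vdots\\ \Phi_{n+N_C}&P_{n+N_C}(x)
\end{bmatrix},\qquad
\hat H_n=\Theta_*\begin{bmatrix}
\Phi_{n-N_G}&H_{n-N_G}\\ \Phi_{n-N_G+1}&0_p\\ \vdots&\vdots\\ \Phi_{n+N_C}&0_p
\end{bmatrix},\\
\hat Q_n(y)=-\Theta_*\begin{bmatrix}
\Phi_{n-N_G}&H_{n-N_G}\\ \Phi_{n-N_G+1}&0_p\\ \vdots&\vdots\\
\Phi_{n+N_C-1}&0_p\\ L_n(y)&0_p
\end{bmatrix}.
\end{gather*}
\end{teo}

\begin{proof}
Take $E=\J_{G,\V}$. Division by the monic polynomial $W_G$ and
Lemma~\ref{lem:jets}(ii) give \eqref{eq:span}. By Lemma~\ref{lem:moments}, the
$\Phi_k$ of \S\ref{s:core} is the one in the statement. Substituting it in
\eqref{eq:L} gives the stated $L_n$, by the definition of the two kernels. Now
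apply Proposition~\ref{pro:core}, with $\Delta_n$ square and $A=I_p$.
\end{proof}

\begin{rem}\label{rem:chris}
For $W_C=I_p$ the first block of $\Phi_k$ and of $L_n$ is empty, and we obtain
the spectral Christoffel--Geronimus formulas. The assumption $N_G\geq1$ served
only to ensure that the sum defining $T$ reaches $k=n-N_G$. For $W_G=I_p$ and
$N_C\geq1$, the same proof works with $K_n$ in place of $K_{n-1}$ and gives the
pure Christoffel formulas. This replacement is necessary, since otherwise $L_n$
would have degree less than $n$.
\end{rem}

\begin{rem}
In \cite{A} the matrix $\W$ is described through the polynomials $w_{i,j}$ given
by $l_{a,i}W_Gr_{a,j}=(y-x_a)^{\kappa}w_{i,j}$, where
$\kappa=\max(\kappa_{a,i},\kappa_{a,j})$. For $b=a$, the entry \eqref{eq:W} is
the Taylor coefficient of $w_{i,j}$ at $x_a$ of order $m+m'+1-\kappa$, which is
zero if that order is negative. This is the matrix produced by the computations
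in \cite[\S\S2.3, 3.3]{A}. The display that tabulates it there has the indices of
$w$ transposed and, for chains of unequal length, one case shifted; we follow
the computations. We have also restored a minus sign missing from one entry of
the printed formula for the second family.
\end{rem}

\subsection{The mixed spectral/nonspectral formulas}\label{s:mixed}

Now $A$ may be singular, and $\check u$ is any solution of $\check uW_G=u$.
Condition \eqref{eq:span} holds trivially for $E=-[I_p,yI_p,\dots,y^{n-1}I_p]$.
With this choice and $R_{k,l}:=\pr{P_k}{y^lI_p}_{\check u}$,
\[
\Phi_k=\big[\J_{C,P_k},R_{k,0},\dots,R_{k,n-1}\big].
\]

\subsubsection{The case $n\geq N_G$}

Formula \eqref{eq:L} becomes
\[
L_n=\big[W_G\J_{C,K_{n-1}},r^K_{n,0},\dots,r^K_{n,n-1}\big],\qquad
r^K_{n,l}(y):=W_G(y)\sum_{k=0}^{n-1}Q_k(y)H_k^{-1}R_{k,l}-y^lI_p .
\]
A selection of $(N_C+N_G)p$ columns, marked by $\square$, is called
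\emph{poised} if $\Delta_n^\square$ is nonsingular. Put
$\mathbf R:=\col(R_{n-N_G,n},\dots,R_{n+N_C-1,n})$.

\begin{teo}[Mixed spectral/nonspectral formulas]\label{teo:mixed}
For $n\geq N_G$, a poised selection exists if and only if $\hat G_{[n]}$ is
nonsingular. For every poised selection,
\begin{align*}
\hat P_nW_C&=\Theta_*\begin{bmatrix}\Delta_n^\square&\mathbf P\\
\Phi_{n+N_C}^\square&P_{n+N_C}\end{bmatrix},&
\hat Q_nA&=-\Theta_*\begin{bmatrix}\Delta_n^\square&\mathbf h\\
L_n^\square&0_p\end{bmatrix},\\
\hat H_n&=\Theta_*\begin{bmatrix}\Delta_n^\square&\mathbf R\\
\Phi_{n+N_C}^\square&R_{n+N_C,n}\end{bmatrix},&
\hat H_nA&=\Theta_*\begin{bmatrix}\Delta_n^\square&\mathbf h\\
\Phi_{n+N_C}^\square&0_p\end{bmatrix}.
\end{align*}
\end{teo}

\begin{proof}
Apply Proposition~\ref{pro:core}. As right inverse, take
$(\Delta_n^\square)^{-1}$ with zero rows inserted at the unselected positions.
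The formula containing $\mathbf R$ follows from the one for $\hat P_nW_C$,
because $\hat H_n=\pr{\hat P_nW_C}{y^nI_p}_{\check u}$.
\end{proof}

The factor $A$ in the last formula is omitted in \cite{A}. It is needed when
$W_G$ is not monic.

\subsubsection{The case $n<N_G$}

Here the columns start at $k=0$. We put
$\Delta_n:=\col(\Phi_0,\dots,\Phi_{n+N_C-1})$, which is square, and likewise
$\mathbf P:=\col(P_0,\dots,P_{n+N_C-1})$ and
$\mathbf R:=\col(R_{0,n},\dots,R_{n+N_C-1,n})$.

\begin{teo}[Low degrees]\label{teo:low}
For $n<N_G$, the matrix $\Delta_n$ is nonsingular if and only if $\hat G_{[n]}$
is. In that case
\begin{gather*}
\hat P_nW_C=\Theta_*\begin{bmatrix}\Delta_n&\mathbf P\\
\Phi_{n+N_C}&P_{n+N_C}\end{bmatrix},\qquad
\hat H_n=\Theta_*\begin{bmatrix}\Delta_n&\mathbf R\\
\Phi_{n+N_C}&R_{n+N_C,n}\end{bmatrix},\\
\hat Q_n=\Theta_*\begin{bmatrix}\Delta_n&\mathbf R\\
{[0,I_p,\dots,y^{n-1}I_p]}&y^nI_p\end{bmatrix}.
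\end{gather*}
\end{teo}

\begin{proof}
Condition (b) of Lemma~\ref{lem:key} now reduces to $\sum_kc_k\Phi_k=0$. As
before, it identifies the left kernels of $\Delta_n$ and $\hat G_{[n]}$. Applied
to $F=\hat P_nW_C$, it gives the first formula, and pairing that formula with
$y^nI_p$ gives the second.

Let $\col(d_C,d_G):=\Delta_n^{-1}\mathbf R$. The third quasideterminant is the
monic polynomial $Y=y^nI_p+Ed_G$. The equation
$\Delta_n\col(d_C,d_G)=\mathbf R$ says that
$\pr{P_k}{Y}_{\check u}=\J_{C,P_k}d_C$ for $k<n+N_C$. By linearity,
$\pr{S}{Y}_{\hat u}=\J_{C,SW_C}d_C=0$ whenever $\deg S<n$, so $Y=\hat Q_n$.
\end{proof}

\begin{rem}\label{rem:low}
In the setting of Theorem~\ref{teo:main}, these formulas can be written with
spectral data. For $n\leq N_G$, Lemma~\ref{lem:jets}(ii) gives a unique constant
matrix $\mathcal R_n$ with $\J_{G,\V}(y)\mathcal R_n=[I_p,\dots,y^{n-1}I_p]$.
Lemma~\ref{lem:moments} then yields
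\[
[R_{k,0},\dots,R_{k,n-1}]
=-\big(\J_{G,C_k}-\langle P_k,\xi\rangle\W\big)\mathcal R_n .
\]
\end{rem}

\subsection{Application: a denominator of degree one}\label{s:example}

Let $W_C=I_p$ and $W_G(y)=yI_p-B$, with arbitrary masses. We may take $E=-I_p$
in Proposition~\ref{pro:core}, so that $\Phi_k=R_{k,0}$. Hence $\hat u$ is
quasidefinite if and only if every $R_{k,0}$ is nonsingular. In that case, for
$n\geq1$,
\begin{gather*}
\hat P_n=P_n-R_{n,0}R_{n-1,0}^{-1}P_{n-1},\qquad
\hat H_n=-R_{n,0}R_{n-1,0}^{-1}H_{n-1},\\
\hat Q_n(y)=\Big((yI_p-B)\sum_{k=0}^{n-1}Q_k(y)H_k^{-1}R_{k,0}-I_p\Big)
R_{n-1,0}^{-1}H_{n-1}.
\end{gather*}

\appendix
\section{Table of corresponding results}

\begin{center}
\begin{tabular}{@{}lll@{}}
\toprule
Formulas & In \cite{A} & Here\\
\midrule
Geronimus--Uvarov, spectral, $n\geq N_G$ & \S3.4 & Theorem~\ref{teo:main}\\
Geronimus, spectral, $n\geq N_G$ & \S2.4 & Theorem~\ref{teo:main}, $W_C=I_p$\\
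Geronimus--Uvarov, mixed, $n\geq N_G$ & \S3.5 & Theorem~\ref{teo:mixed}\\
Geronimus, nonspectral, $n\geq N_G$ & \S2.5 & Theorem~\ref{teo:mixed}, $W_C=I_p$\\
All of these for $n<N_G$ & \S\S2.4, 2.5, 3.4, 3.5 &
Theorem~\ref{teo:low}, Remark~\ref{rem:low}\\
\bottomrule
\end{tabular}
\end{center}

\begin{thebibliography}{99}

\bibitem{A} C. \'Alvarez-Fern\'andez, G. Ariznabarreta, J. C. Garc\'ia-Ardila,
M. Ma\~nas, and F. Marcell\'an, \emph{Transformation theory and Christoffel
formulas for matrix biorthogonal polynomials on the real line},
arXiv:1605.04617.

\bibitem{IMRN} C. \'Alvarez-Fern\'andez, G. Ariznabarreta, J. C.
Garc\'ia-Ardila, M. Ma\~nas, and F. Marcell\'an, \emph{Christoffel
transformations for matrix orthogonal polynomials in the real line and the
non-Abelian 2D Toda lattice hierarchy}, International Mathematics Research
Notices \textbf{2017}, no.~5, 1285--1341.

\bibitem{JPA} G. Ariznabarreta, J. C. Garc\'ia-Ardila, M. Ma\~nas, and F.
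Marcell\'an, \emph{Non-Abelian integrable hierarchies: matrix biorthogonal
polynomials and perturbations}, Journal of Physics A: Mathematical and
Theoretical \textbf{51} (2018) 205204.

\bibitem{Bull} G. Ariznabarreta, J. C. Garc\'ia-Ardila, M. Ma\~nas, and F.
Marcell\'an, \emph{Matrix biorthogonal polynomials on the real line: Geronimus
transformations}, Bulletin of Mathematical Sciences \textbf{9} (2019) 1950007.

\bibitem{Chr} E. B. Christoffel, \emph{\"Uber die Gaussische Quadratur und eine
Verallgemeinerung derselben}, Journal f\"ur die reine und angewandte Mathematik
\textbf{55} (1858) 61--82.

\bibitem{Ger} J. Geronimus, \emph{On polynomials orthogonal with regard to a
given sequence of numbers and a theorem by W. Hahn}, Izvestiya Akademii Nauk
SSSR \textbf{4} (1940) 215--228.

\bibitem{GLR} I. Gohberg, P. Lancaster, and L. Rodman, \emph{Matrix
Polynomials}, Academic Press, New York, 1982.

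\bibitem{KV} R. Kozhan and M. Vaktn\"as, \emph{Determinantal formulas for
rational perturbations of multiple orthogonality measures}, arXiv:2407.13961.

\bibitem{M} M. Ma\~nas, \emph{Bilateral Christoffel--Geronimus--Uvarov formulas
for mixed-type orthogonality on algebraic supports}, arXiv:2611.00457.

\bibitem{MR} M. Ma\~nas and M. Rojas, \emph{Uvarov perturbations for multiple
orthogonal polynomials of the mixed type on the step-line}, arXiv:2510.13754.

\bibitem{Uva} V. B. Uvarov, \emph{The connection between systems of polynomials
that are orthogonal with respect to different distribution functions}, USSR
Computational Mathematics and Mathematical Physics \textbf{9} (1969) 25--36.

\bibitem{Zhe} A. Zhedanov, \emph{Rational spectral transformations and
orthogonal polynomials}, Journal of Computational and Applied Mathematics
\textbf{85} (1997) 67--86.

\end{thebibliography}
\end{document}
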